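\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}

\title[Complete intersections in weighted spaces]
{Discrete complete intersections in weighted spaces of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge 2$. We prove that a discrete subset of $\C^n$ with exponent of convergence $\lambda$ is exactly the zero set of an entire mapping $\C^n\to\C^n$ of order at most $\lambda$. For every radial weight $p$, each discrete interpolating variety for $A_p(\C^n)$ is exactly the common zero set of $n$ functions of $A_p(\C^n)$. In both cases the multiplicities may be prescribed at will. In $\C^2$ we characterize the zero sets of mappings of a given order: two equations define whatever any number of equations of that order can define.
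\end{abstract}

\maketitle

\section*{Introduction}

To a radial weight $p$ on $\C^n$ (Definition \ref{weight}) is attached the algebra $A_p(\C^n)$ of entire functions of modulus at most $Ae^{Bp}$ for some $A,B>0$. The choice $p(z)=|z|$ gives the functions of exponential type, and $p(z)=|z|^\rho$ gives those of at most order $\rho$ and finite type.

We study the Weierstrass problem in these algebras. A discrete set $V\subset\C^n$ is given, with a multiplicity at each point. One asks for a mapping $F=(f_1,\dots,f_n)$, $f_j\in A_p(\C^n)$, which vanishes on $V$ with these multiplicities and nowhere else. The number $n$ is the least possible, since fewer functions have no isolated common zero.

For $n=1$ and finite order, the answer is contained in the theorems of Borel and Lindel\"of \cite{Lev}. Stoll \cite{St} and Lelong \cite{Le} extended canonical products to hypersurfaces of $\C^n$. For discrete sets in $\C^n$ there are three requirements, namely the growth, the number of equations and the absence of other zeros. The general results known to us each give up one of them.
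\begin{itemize}
\item If the growth is free, $n$ equations suffice; see Forster and Ramspott \cite{Fo-Ra}. Finding finite order versions of such results of Stein theory is part of the program of Griffiths \cite{Gr}.
\item After work of Pan \cite{Pa} on discrete sets, Skoda \cite{Sk} proved that an analytic set of finite order is defined by $n+1$ functions of the same order.
\item Answering a question of Berenstein and Taylor \cite{Be-Ta}, Berenstein and Li \cite{Be-Li1} showed that $V$ is interpolating for $A_p(\C^n)$ if and only if it is \emph{contained} in the zero set of a mapping $F\in A_p(\C^n)^n$ whose Jacobian is at least $\varepsilon e^{-Cp}$ in modulus on $V$.
\end{itemize}

We will show that for $n\ge2$ the three requirements can be met together, with arbitrary multiplicities. This holds for every interpolating variety and every radial weight (Theorem \ref{interp}). For doubling weights it also holds as soon as the integrated counting function of $V$ is $O(p(r))$ (Theorem \ref{count}). This is one of the two conditions which describe interpolating varieties in one variable \cite{Be-Li,Ou}. As a consequence, Borel's theorem holds for mappings, and Lindel\"of's additional condition at integer orders disappears. For evenly spread sets of exponent $\lambda$ we reach the optimal order $\lambda/n$ (Theorem \ref{sep}). In $\C^2$ we obtain a necessary and sufficient condition, with no assumption on the distribution of the points (Theorem \ref{two}).

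The plan of the proof is as follows. The mapping $F$ is a limit of products $\varphi_kG_k$. Here $G_k$ is a polynomial mapping whose zeros are exactly a finite part of $V$, and $\varphi_k$ is a scalar function close to $1$ which vanishes on the rest of $V$. At each step we approximate $\varphi_k$ by a polynomial $h$, and we perturb $hG_k$ so that the hypersurface $\{h=0\}$ breaks up and leaves only prescribed zeros. The perturbation has enormous degree, but its coefficients are as small as we wish, so it does not affect the growth. This use of small coefficients comes from the example of Cornalba and Shiffman \cite{Co-Sh}.

The main obstacle is that a divisor on the curve $\{h=0\}\subset\C^2$ is in general not the divisor of a polynomial. We use the Jacobian variety to move the obstruction to a bounded number of distant points of very high multiplicity, and then remove these points by a small perturbation (Lemma \ref{plane}). The formulas which add and remove zeros are perturbative forms of the addition and subtraction principles for complete intersections \cite{MK,Bh-Sr}. For evenly spread sets, the functions $\varphi_k$ are produced by the Bombieri--H\"ormander scheme used in \cite{Ha-Ma,Ou}. In $\C^2$ we prove that they always exist, by showing that a certain closed ideal is stable under differentiation.

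As for notation, $C$ stands for a positive constant which may vary, and $F\lesssim G$ means $F\le CG+C$. Discrete sets are closed. We put
\[
\cP=\C[z_1,\dots,z_n],\qquad \psi(z)=\ln(1+|z|^2),\qquad \|f\|_w=\sup_{\C^n}|f|e^{-w}.
\]
We fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. Integrals over $\C^n$ are taken with respect to Lebesgue measure.

\section{Preliminaries and main results}

\begin{definition}\label{weight}
A radial weight is a continuous plurisubharmonic function $p:\C^n\to[0,\infty)$ which depends only on $r=|z|$ and satisfies $\ln(1+|z|)=o(p(z))$. It is doubling if $p(2r)\lesssim p(r)$.
\end{definition}

A radial plurisubharmonic function is a nondecreasing convex function of $\ln r$. Hence writing $o$ in place of the customary $O$ only excludes the case $A_p(\C^n)=\cP$. We will also use the algebra of minimal type
\[
A_p^0(\C^n)=\{f \text{ entire}:\ \|f\|_{\varepsilon p}<\infty\text{ for all }\varepsilon>0\}.
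\]

\begin{definition}
A multiplicity variety with support $V$ is a formal sum $D=\sum_{a\in V}m_a[a]$, where $V\subset\C^n$ is discrete and the $m_a$ are positive integers. If $F:\C^n\to\C^n$ is entire with isolated zeros, we set
\[
Z(F)=\sum_{F(a)=0}\dim_\C\bigl(\cO_a/(F)_a\bigr)\,[a],
\]
where $(F)_a$ is the ideal generated by the components of $F$ in the ring $\cO_a$ of germs at $a$. We call $D$ a complete intersection in an algebra $\cA$ if $D=Z(F)$ for some $F\in\cA^n$.
\end{definition}

\begin{definition}
A discrete set $V$ is an interpolating variety for $A_p(\C^n)$ if every family $(c_a)_{a\in V}$ with $|c_a|\le Ae^{Bp(a)}$ for some $A,B>0$ is the restriction of a function of $A_p(\C^n)$.
\end{definition}

The counting functions of $V$ are
\[
n_V(r)=\#\{a\in V:|a|\le r\},\qquad N_V(r)=\sum_{a\in V,\ 0<|a|\le r}\ln\frac r{|a|},
\]
and its exponent of convergence is $\limsup_{r\to\infty}\ln^+ n_V(r)/\ln r$. These quantities ignore the multiplicities.

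In the statements below, $n\ge2$, the set $V\subset\C^n$ is discrete, and \emph{$D$ is any multiplicity variety with support $V$}.

\begin{theorem}\label{interp}
Let $p$ be a radial weight. If $V$ is an interpolating variety for $A_p(\C^n)$, or a finite union of such varieties, then $D$ is a complete intersection in $A_p(\C^n)$.
\end{theorem}

The next result asks for no separation of the points.

\begin{theorem}\label{count}\mbox{}
\begin{itemize}
\item[(i)] If $p$ is a radial doubling weight and $N_V(r)\lesssim p(r)$, then $D$ is a complete intersection in $A_p(\C^n)$.
\item[(ii)] If $V$ has exponent of convergence $\lambda<\infty$, then $D=Z(F)$ for an entire mapping $F:\C^n\to\C^n$ of order at most $\lambda$.
\end{itemize}
\end{theorem}

\begin{remark}
Both bounds are optimal. If $V$ lies on a complex line through $0$, some component of $F$ does not vanish identically on that line. Jensen's formula then shows that the condition in (i) is necessary and that the order in (ii) is at least $\lambda$.

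Theorems \ref{interp} and \ref{count}(i) fail for $n=1$. The positive integers satisfy both hypotheses with $p(z)=|z|$, but by Lindel\"of's theorem they are not the zero set of a function of exponential type.
\end{remark}

Sets which are spread out in all directions need much less growth.

\begin{theorem}\label{sep}
Let $\rho>0$ and $0<\delta\le1/2$. Assume that the balls with centers $a\in V$ and radii $r_a=\delta(1+|a|)^{1-\rho/2}$ are pairwise disjoint. Then $D=Z(F)$ for an entire mapping with $|F(z)|\le Ce^{C|z|^\rho}$.
\end{theorem}

When the family of balls is maximal, $V$ has exponent $n\rho$ and is a set of uniqueness for functions of order less than $\rho$ \cite{Sc}. The least order of $F$ is then exactly $\rho$. For example, every uniformly separated subset of $\C^n$ is the zero set of a mapping of at most order $2$ and finite type, with simple zeros.

In dimension two we have a full description.

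\begin{theorem}\label{two}
Let $\cA$ be either the algebra of entire functions of order at most $\rho$ on $\C^2$, where $0\le\rho<\infty$, or $A_p^0(\C^2)$, where $p$ is a radial doubling weight. Then $D$ is a complete intersection in $\cA$ if and only if the functions of $\cA$ which vanish on $V$ have a discrete set of common zeros.
\end{theorem}

Thus one may delete any zeros from a complete intersection in $\cA$, and change the remaining multiplicities in any way. The function $n_V$ may grow arbitrarily fast here \cite{Co-Sh}.

\begin{corollary}\label{cor}
An analytic subset of $\C^2$ defined by a family of entire functions of order at most $\rho$ is defined by two such functions.
\end{corollary}

All these results will be deduced from one criterion.

\begin{definition}\label{defthin}
Let $w:\C^n\to[0,\infty)$ be continuous and radial, with $\ln(1+|z|)=o(w(z))$. We say that $V$ is $w$-thin if there are entire functions $\varphi_\nu$, each vanishing at all but finitely many points of $V$, such that $\|\varphi_\nu-1\|_w\to0$.
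\end{definition}

\begin{theorem}\label{thin}
If $V$ is $w$-thin, then $D=Z(F)$ for an entire mapping $F$ with $\|F\|_{4w}<\infty$.
\end{theorem}

The construction gives no lower bound for the Jacobian of $F$ at simple zeros. We do not know whether Theorem \ref{two} remains true for $n\ge3$, or for $A_p$ in place of $A_p^0$.

\section{General results about polynomial mappings and $L^2$ estimates}

We first record the published theorems on which we rely. For a $(1,0)$-form $\omega$ on a Riemann surface we write $|\omega|^2=i\omega\wedge\bar\omega$.

\begin{theorem}\label{hor}\mbox{}
\begin{itemize}
\item[(i)] \cite[Theorem 4.4.2]{Ho} Let $U$ be plurisubharmonic and $\theta$ smooth on $\C^n$. If the right-hand side below is finite, there is a smooth function $u$ with $\db u=\db\theta$ and
\[
\int_{\C^n}|u|^2e^{-U-2\psi}\le\int_{\C^n}|\db\theta|^2e^{-U}.
\]
\item[(ii)] \cite{De1} Let $X$ be a closed smooth complex curve in $\C^2$. On $X$, let $v$ be subharmonic, $\theta$ smooth and $\omega$ a holomorphic $1$-form. If the right-hand side below is finite, there is a $(1,0)$-form $u$ with $\db u=\db\theta\wedge\omega$ and
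\[
\int_X|u|^2e^{-v-\psi}\le C\int_X|\db\theta|^2_{\psi}\,|\omega|^2e^{-v-\psi}.
\]
Here $|\cdot|_\psi$ is the norm for the metric $i\partial\db\psi$, and $C$ is an absolute constant.
\end{itemize}
\end{theorem}

As in \cite{Bo}, the function $u$ of (i) vanishes at each point near which $e^{-U}$ is not integrable.

\begin{theorem}[Ohsawa--Takegoshi \cite{Oh-Ta}, in the form of \cite{De2}]\label{OT}
Let $f$ be entire on $\C^2$, with $df\neq0$ on $X=\{f=0\}$. Let $\kappa=dz_2/\partial_1f=-dz_1/\partial_2f$, a nowhere vanishing holomorphic form on $X$, and let $U$ be smooth and plurisubharmonic on $\C^2$. A holomorphic function $b$ on $X$ for which the right-hand side below is finite has an entire extension $\tilde b$ with
\[
\int_{\C^2}\frac{|\tilde b|^2e^{-U}}{(1+|f|^2)^2}\le C\int_X|b\kappa|^2e^{-U},
\]
where $C$ is an absolute constant.
\end{theorem}

This is the extension theorem of \cite{De2} for the weight $U+2\ln(1+|f|^2)$, when $f$ is regarded as a section of the trivial line bundle with squared norm $e^{-2}|f|^2/(1+|f|^2)$.

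\begin{theorem}[Suslin \cite{Su}]\label{suslin}
Let $R$ be a finitely generated commutative $\C$-algebra of dimension at most $n-1$. A vector of $R^n$ whose entries generate the unit ideal is the first column of a matrix of $GL_n(R)$.
\end{theorem}

Two elementary facts will each be used twice.

\begin{lemma}\label{sard}
Let $f$ be entire on $\C^2$, let $L$ be a finite dimensional space of entire functions, and let $S\subset K\subset\C^2$ with $S$ finite. Assume that $L$ has no common zero in $K\setminus S$, and that at each point of $S$ some element of $L$ has a nonzero differential. Then, for almost every $l\in L$, the function $f+l$ and its differential have no common zero in $K$.
\end{lemma}

\begin{proof}
Over the open set where $L$ has no common zero, the equation $f(z)+l(z)=0$ defines a manifold of pairs $(z,l)$. Apply Sard's theorem to its projection to $L$. At a point $a\in S$, the condition $d(f+l)(a)=0$ confines $l$ to a proper affine subspace.
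\end{proof}

\begin{lemma}\label{nak}
Let $G,W\in\cO_a^n$ and $u,\Delta\in\cO_a$. If $u(a)\ne0$, $\Delta(a)=0$ and $\Delta\in(G)_a$, then $(uG+\Delta^2W)_a=(G)_a$.
\end{lemma}

\begin{proof}
Write $\Delta=\ell G$ with $\ell$ a row of germs. Then $uG+\Delta^2W=(uI+\Delta W\ell)G$, and the matrix $uI+\Delta W\ell$ is invertible at $a$.
\end{proof}

We come to the key lemma. It says that any polynomial vanishing on a finite set becomes, after an arbitrarily small change, one of $n$ equations defining that set. It is essential that the seminorm is arbitrary.

\begin{lemma}\label{plane}
Let $n\ge2$, let $\|\cdot\|$ be a seminorm on $\cP$, and let $E$ be a multiplicity variety with finite support $S$. If $h\in\cP$ vanishes on $S$ and $\varepsilon>0$, there are $\tilde h,g_2,\dots,g_n\in\cP$ with
\[
\|\tilde h-h\|<\varepsilon,\qquad Z(\tilde h,g_2,\dots,g_n)=E.
\]
\end{lemma}

\begin{proof}
{\it Step 1: reduction to a smooth plane curve.}
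Since the seminorm is arbitrary, the statement is invariant under polynomial automorphisms of $\C^n$. A linear change makes $z_1$ injective on $S$. Subtracting Lagrange polynomials in $z_1$ from the other coordinates, we may then assume that $S\subset\C^2\times\{0\}$. Let $h_0=h(z_1,z_2,0,\dots,0)$. If $(\tilde h_0,g)$ solves the problem for $h_0$ in $\C^2$, with the restricted seminorm, then $(h+\tilde h_0-h_0,g,z_3,\dots,z_n)$ solves it for $h$. So let $n=2$, with coordinates $(x,y)$.

The polynomials of degree at most $\#S$ which vanish on $S$ satisfy the hypotheses of Lemma \ref{sard} with $K=\C^2$, as one sees from products of affine functions. We may therefore assume that $dh\ne0$ on $X=\{h=0\}$. If $X$ is empty there is nothing to prove. Otherwise each of its finitely many components $X_j$ is a compact Riemann surface $\overline X_j$, of genus $\gamma_j$, with a nonempty finite set removed. After a linear change of coordinates, $x$ is nonconstant, hence unbounded, on every $X_j$. Put $\gamma=\sum\gamma_j$, and let $R$ be any number such that $|x|<R$ on $S$.

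\smallskip
{\it Step 2: a solution with $\gamma$ additional distant zeros.}
We show that there are a polynomial $g$, an integer $M\ge1$ and points $b_1,\dots,b_\gamma\in X$ such that
\begin{equation}\label{excess}
Z(h,g)=E+M\sum_{i=1}^\gamma[b_i],
\end{equation}
where the numbers $c_i=x(b_i)$ are distinct, $|c_i|>R$ and $\partial_yh(b_i)\ne0$.

Choose nonempty open sets $\Omega_j\subset X_j$ on which $|x|>R$ and $\partial_yh\ne0$, and such that $x$ is injective on their union. Fix $\infty_j\in\overline X_j\setminus X_j$, and let $\alpha_j$ be the Abel--Jacobi map of $\overline X_j$ based at $\infty_j$. The map $(b_i)\mapsto\sum\alpha_j(b_i)$, from $\overline X_j^{\,\gamma_j}$ to the Jacobian variety, is a local biholomorphism on a dense open set. Hence its values on $\gamma_j$-tuples of distinct points of $\Omega_j$ cover a nonempty open set $O_j$. The Jacobian variety is a compact torus, so multiplication by any large integer $M$ maps $O_j$ onto it. Fix one $M$ which works for all $j$.

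Let $E_j$ be the part of $E$ carried by $X_j$. We can now find $\gamma_j$ distinct points $b_i\in\Omega_j$ with $\alpha_j(E_j)+M\sum\alpha_j(b_i)=0$; no point is needed if $\gamma_j=0$. By Abel's theorem there is a meromorphic function on $\overline X_j$ with zero divisor $E_j+M\sum[b_i]$ and no pole other than $\infty_j$. Together these functions form a regular function on the smooth affine curve $X$, which is the restriction of a polynomial $g$. As $dh\ne0$ on $X$, the multiplicity of $(h,g)$ at a point is the order of $g|_X$ there. This proves \eqref{excess}.

\smallskip
{\it Step 3: removal of the additional zeros.}
If $\gamma=0$ we are done. Otherwise put
\[
G=(h,g),\qquad q(x)=\prod_{i=1}^\gamma\Bigl(1-\frac x{c_i}\Bigr).
\]
Near $b_i$ the curve $X$ is a graph $y=\eta_i(x)$. Take a polynomial $\eta$ with $\eta-\eta_i=O((x-c_i)^M)$ for every $i$, and set $t=y-\eta(x)$. By \eqref{excess}, $G(x,\eta(x))$ is divisible by $q^M$. Therefore
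\begin{equation}\label{PQ}
G=tP+q^MQ,\qquad P,Q\in\cP^2.
\end{equation}
On the line $x=c_i$ we have $G=tP$. The only zero of $G$ on this line is $b_i$, and $P(b_i)=\partial_yG(b_i)$ has a nonzero first entry $P_1(b_i)$. Thus $P$ has no zero on $\{q=0\}$, and the Nullstellensatz gives $W\in\cP^2$ with $\det(P,W)\equiv1\pmod q$.

Along $X$ we have $q^M\det(P,Q)=\det(P,G)=P_1g$, which vanishes to order exactly $M$ at $b_i$. So $\det(P,Q)(b_i)\ne0$, that is,
\[
\det(P,Q)=d_0(x)+t\,d_1(x,y),\qquad d_0(c_i)\ne0,
\]
with polynomials $d_0$ and $d_1$. Replace $P$ by $P+q^Md_1W$ and $Q$ by $Q-td_1W$. Then \eqref{PQ} still holds, and the new determinant $\Delta=\det(P,Q)$ is congruent to $d_0$ modulo $q$. In particular $\Delta$ and $q$ have no common zero. For $\delta\ne0$ set
\[
\widetilde G=qG+\delta\Delta^2P=(qt+\delta\Delta^2)P+q^{M+1}Q.
\]

Where $\Delta\ne0$, the vectors $P$ and $Q$ are independent and their coefficients cannot both vanish, so $\widetilde G\ne0$. This applies in particular at the points $b_i$. At a point $a$ where $\Delta=0$, we have $q(a)\ne0$ and $\Delta=q^{-M}\det(P,G)\in(G)_a$, so $(\widetilde G)_a=(G)_a$ by Lemma \ref{nak}. The same expression for $\Delta$ shows that it vanishes on $S$. Hence $Z(\widetilde G)=E$.

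The first component of $\widetilde G$ is $\tilde h=qh+\delta\Delta^2P_1$. The number $\gamma$ does not depend on $R$. So, as $R\to\infty$, the polynomial $qh$ tends to $h$ in the finite dimensional space of polynomials of degree at most $\gamma+\deg h$, on which every seminorm is continuous. We first fix $R$ so large that $\|qh-h\|<\varepsilon/2$, and then $\delta$ so small that $\|\delta\Delta^2P_1\|<\varepsilon/2$.
\end{proof}

\begin{proposition}\label{add}
Let $n\ge2$ and let $\|\cdot\|$ be a seminorm on $\cP^n$. Let $G\in\cP^n$ have finitely many zeros, and let $E$ be a multiplicity variety whose support $S$ is finite and contains no zero of $G$. If $h\in\cP$ vanishes on $S$ and $\varepsilon>0$, there is $\widetilde G\in\cP^n$ with
\[
\|\widetilde G-hG\|<\varepsilon,\qquad Z(\widetilde G)=Z(G)+E.
\]
\end{proposition}

\begin{proof}
Let $S'$ be a nonempty finite set, disjoint from $S$, which contains the zeros of $G$. After a small perturbation, $h$ still vanishes on $S$ and has no zero on $S'$. Apply Lemma \ref{plane} with the seminorm $f\mapsto\|fG\|+\max_{S'}|f|$. We obtain $H=(\tilde h,g_2,\dots,g_n)$ with $Z(H)=E$, such that $\|\tilde hG-hG\|<\varepsilon/2$ and $\tilde h$ has no zero on $S'$.

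The algebra $\cP/(\tilde h)$ has dimension at most $n-1$, and the entries of $G$ generate its unit ideal. By Theorem \ref{suslin} there are $W_2,\dots,W_n\in\cP^n$ such that $\Delta=\det(G,W_2,\dots,W_n)$ has no zero on $\{\tilde h=0\}$. If $\tilde h$ is constant, any $W_j$ will do. For $\delta\ne0$ put
\[
\widetilde G=\tilde hG+\delta\Delta^2\sum_{j=2}^ng_jW_j.
\]
If $\Delta(a)\ne0$, the vectors $G,W_2,\dots,W_n$ form a frame near $a$, so $(\widetilde G)_a=(H)_a$. If $\Delta(a)=0$, then $\tilde h(a)\ne0$, so $(\widetilde G)_a=(G)_a$ by Lemma \ref{nak}. All zeros of $H$ fall under the first case and all zeros of $G$ under the second. Thus $Z(\widetilde G)=Z(G)+E$, and it remains to take $\delta$ small.
\end{proof}

The last lemma is needed only for Theorem \ref{two}. It expresses that, on a curve, the distant zeros of a holomorphic function impose almost no constraint.

\begin{lemma}\label{curve}
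Let $X$ be a closed smooth complex curve in $\C^2$, and let $g$ be holomorphic on $X$ with discrete zero set $\Lambda$. Let $N\ge0$, and let $\omega$ be a holomorphic $1$-form with $\int_X|\omega|^2e^{-N\psi}<\infty$. For each $\varepsilon>0$ there is a holomorphic $1$-form $\tilde\omega$, vanishing at all but finitely many points of $\Lambda$, such that
\[
\int_X\frac{|\tilde\omega-\omega|^2}{1+|g|^2}\,e^{-(N+1)\psi}<\varepsilon.
\]
\end{lemma}

\begin{proof}
On $\Omega=\{z\in X:|g|<1\}$ the function $-\ln|g|$ is positive and superharmonic, with a logarithmic pole at each $a\in\Lambda$. So the component of $\Omega$ containing $a$ has a Green function $\Gamma_a>0$ with pole $a$, which we extend by $0$ to the other components. The Riesz decomposition gives $\sum_{a\in\Lambda}\Gamma_a\le-\ln|g|$. Define
\[
v_k=-\sum_{a\in\Lambda,\ |a|>k}\Gamma_a\quad\text{on }\Omega,\qquad v_k=\ln|g|\quad\text{on }X\setminus\Omega.
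\]
Then
\begin{equation}\label{vk}
\ln|g|\le v_k\le\ln^+|g|\quad\text{on }X.
\end{equation}
Both inequalities are equalities on $X\setminus\Omega$. Hence $v_k$ is continuous and satisfies the sub-mean inequality at the points of that set, and so it is subharmonic on $X$. By Harnack's theorem, $v_k$ is finite and continuous away from the points $a\in\Lambda$ with $|a|>k$. Since the tails of a convergent series tend to $0$, $v_k$ increases to $\ln^+|g|$. By Dini's theorem the convergence is uniform on compact sets.

Given $R\ge1$, choose $k\ge R$ such that $v_k\ge-1$ on $X\cap\{|z|\le R\}$, and put $\theta=\chi(|z|/R)$. From $i\partial\db\psi\ge e^{-2\psi}\,i\partial\db|z|^2$ we get $|\db\theta|_\psi^2\le Ce^{\psi}$, with $C$ independent of $R$. Theorem \ref{hor}(ii), with $v=2v_k+N\psi$, provides $u$ such that $\tilde\omega=\theta\omega-u$ is holomorphic and
\[
\int_X|u|^2e^{-2v_k-(N+1)\psi}\le C\int_{X\cap\{|z|\ge R/2\}}|\omega|^2e^{-N\psi}.
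\]
Near a point $a\in\Lambda$ with $|a|>k$, we have $\tilde\omega=-u$ and $e^{-2v_k}$ is not integrable. Therefore $\tilde\omega(a)=0$. Finally $\tilde\omega-\omega=(\theta-1)\omega-u$, and $e^{-2v_k}\ge(1+|g|^2)^{-1}$ by \eqref{vk}. The required estimate follows for large $R$.
\end{proof}

\section{Proofs of the main theorems}

\begin{remark}\label{conv}
The following observation will be used repeatedly. If $f_\nu\to f$ uniformly on compact sets and $\|f_\nu\|_w$ is bounded, then $\|f_\nu-f\|_{w+w'}\to0$, provided that $w,w'\ge0$ and $w'$ tends to infinity with $|z|$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thin}]
Write $D=\sum_{a\in V}m_a[a]$, and fix radii $R_k\uparrow\infty$ such that the spheres $\{|z|=R_k\}$ do not meet $V$. Every polynomial has finite norm $\|\cdot\|_w$. We construct increasing finite sets $V_k\subset V$, entire functions $\varphi_k$ and mappings $G_k\in\cP^n$, $k\ge0$, such that
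\begin{itemize}
\item[(a)] $\|\varphi_k\|_w<\infty$, $\varphi_k=0$ on $V\setminus V_k$, and $\varphi_k$ has no zero in $\{|z|\le R_k\}$;
\item[(b)] $Z(G_k)=\sum_{a\in V_k}m_a[a]$;
\item[(c)] the mappings $F_k=\varphi_kG_k$ satisfy $\|F_{k+1}-F_k\|_{4w}<\varepsilon_k$, where
\[
\varepsilon_k=2^{-k-2}\min_{j\le k}\ \min_{|z|=R_j}|F_j(z)|e^{-4w(z)}.
\]
\end{itemize}
By (a) and (b), the zeros of $F_k$ in $\{|z|\le R_k\}$ are exactly the points of $V$ in that ball, with multiplicities $m_a$. In particular $\varepsilon_k>0$.

Thinness provides $\varphi_0$ and $V_0$, and Lemma \ref{plane} with $h=0$ provides $G_0$. Suppose that stage $k$ is complete. For any choice of $\varphi_{k+1}$, $h$ and $G_{k+1}$ we have
\begin{equation}\label{three}
F_{k+1}-F_k=(\varphi_{k+1}-1)\varphi_kG_k+\varphi_{k+1}(h-\varphi_k)G_k+\varphi_{k+1}(G_{k+1}-hG_k).
\end{equation}
We make the three terms smaller than $\varepsilon_k/3$ in the norm $\|\cdot\|_{4w}$, one after the other.

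First take $\varphi_{k+1}$ vanishing at all but finitely many points of $V$, with $\|\varphi_{k+1}-1\|_w$ so small that the first term is as required and $\varphi_{k+1}$ has no zero in $\{|z|\le R_{k+1}\}$. Put
\[
S=\{a\in V\setminus V_k:\varphi_{k+1}(a)\ne0\},\qquad V_{k+1}=V_k\cup S.
\]

Next consider the Fej\'er means of the expansion of $\varphi_k$ in homogeneous polynomials. They are polynomials, and they are averages of the functions $\varphi_k(e^{is}z)$, $s\in[0,2\pi]$. As $w$ is radial, they are bounded for $\|\cdot\|_w$, so by Remark \ref{conv} they tend to $\varphi_k$ for $\|\cdot\|_{2w}$. Their values on the finite set $S$ tend to $0$, because $\varphi_k$ vanishes there. Correcting them by small multiples of fixed Lagrange polynomials, we get a polynomial $h$ which vanishes on $S$, with $\|h-\varphi_k\|_{2w}$ as small as we like. This controls the second term, whose norm is at most $\|\varphi_{k+1}\|_w\|h-\varphi_k\|_{2w}\|G_k\|_w$.

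Last, Proposition \ref{add}, with $E=\sum_{a\in S}m_a[a]$, gives $G_{k+1}$ satisfying (b), with $\|G_{k+1}-hG_k\|_w$ as small as we like. This controls the third term of \eqref{three} and completes the induction.

By (c), $F_k$ converges to an entire mapping $F$ with $\|F\|_{4w}<\infty$, and $|F-F_j|\le|F_j|/2$ on $\{|z|=R_j\}$. Thus $F$ has no zero on these spheres. Its zero set in each ball $\{|z|<R_j\}$ is a compact analytic set, and is therefore finite.

Now let $a\in\C^n$. Take a closed ball centered at $a$ which contains no point of $V\cup F^{-1}(0)$ except possibly $a$. By Rouch\'e's theorem for holomorphic mappings, for large $k$ the mappings $F$ and $F_k$ have the same number of zeros in this ball, counted with multiplicity. That number is $m_a$ if $a\in V$ and $0$ otherwise. Hence $Z(F)=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interp}]
The union of a $w$-thin set and a $w'$-thin set is $(w+w')$-thin, as one sees by multiplying the corresponding functions. By Theorem \ref{thin}, it is thus enough to show that an interpolating variety $V$ is $mp$-thin for some $m$.

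Let $Y$ be the Banach space of families $c=(c_a)_{a\in V}$ with $\|c\|=\sup|c_a|e^{-p(a)}<\infty$. Let $Y_m$ consist of those $c\in Y$ which are interpolated by an entire function $f$ with $\|f\|_{mp}\le m$. These sets cover $Y$, they are convex and symmetric, and they are closed by Montel's theorem. By Baire's theorem one of them is a neighborhood of $0$. For this $m$, each $c\in Y$ has an interpolant with $\|f\|_{mp}\le C\|c\|$.

The characteristic function of $\{a\in V:|a|>\nu\}$ tends to $0$ in $Y$ as $\nu\to\infty$. If $f_\nu$ is such an interpolant for it, the functions $\varphi_\nu=1-f_\nu$ show that $V$ is $mp$-thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
(i) Choose $K$ with $1+p(2r)\le K(1+p(r))$, and an integer $d$ with $2^d>K$. We have $n_V(r)\le1+N_V(2r)/\ln2\lesssim p(r)$. Therefore
\[
\sigma(r):=\sum_{a\in V\setminus\{0\}}\ln\Bigl(1+\frac{r^d}{|a|^d}\Bigr)\le n_V(r)\ln2+dN_V(r)+\sum_{j\ge0}2^{-jd}n_V(2^{j+1}r)\lesssim p(r).
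\]
With $\langle\cdot,\cdot\rangle$ the Hermitian product, put
\[
\varphi_\nu(z)=\prod_{a\in V,\ |a|>\nu}\Bigl(1-\frac{\langle z,a\rangle^d}{|a|^{2d}}\Bigr).
\]
This entire function vanishes at the points of $V$ with $|a|>\nu$ and is bounded by $e^{\sigma(|z|)}$. It tends to $1$ on compact sets as $\nu\to\infty$. By Remark \ref{conv}, $V$ is $w$-thin for $w=\sigma+p\lesssim p$, and Theorem \ref{thin} applies.

(ii) Fix an integer $d>\lambda$. The estimate above, with $p(z)=|z|^s$ and $K=2^s$, gives $\sigma(r)\lesssim r^s$ whenever $\lambda<s<d$. We conclude in the same way, with $w(z)=\sigma(|z|)+\ln^2(1+|z|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
We build a singular weight in the manner of \cite{Ha-Ma,Ou}. Let $p(z)=(1+|z|^2)^{\rho/2}$ and $\chi_a(z)=\chi(|z-a|/r_a)$, and set
\[
U=n\sum_{a\in V}\chi_a\ln\frac{|z-a|^2}{r_a^2}+Bp.
\]
On the ball of center $a$ and radius $r_a$, the Levi form of the sum is at least $-Cr_a^{-2}$, and $1+|z|$ is comparable to $1+|a|$. The Levi form of $p$ is at least $C^{-1}(1+|z|)^{\rho-2}$. So $U$ is plurisubharmonic if $B$ is large. Moreover $U\le Bp$ everywhere, $U\ge Bp-C$ on the supports of the forms $\db\chi_a$, and $e^{-U}$ is not integrable near any point of $V$.

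Let $\theta_\nu=\sum_{|a|>\nu}\chi_a$. Since $|\db\theta_\nu|^2\le C(1+|z|)^{\rho-2}$, dominated convergence gives $\int|\db\theta_\nu|^2e^{-U}\to0$. Let $u_\nu$ be the solution of $\db u_\nu=\db\theta_\nu$ given by Theorem \ref{hor}(i). Then $\varphi_\nu=1-\theta_\nu+u_\nu$ is entire, it vanishes at the points of $V$ with $|a|>\nu$, and
\[
\int_{\C^n}|\varphi_\nu-1|^2e^{-Bp-2\psi}\longrightarrow0.
\]
The mean value inequality on unit balls yields $\|\varphi_\nu-1\|_{Cp}\to0$ for some $C$. Theorem \ref{thin} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
{\it Necessity.} If $D=Z(F)$ with $F\in\cA^2$, the two components of $F$ vanish on $V$ and have no other common zero.

{\it Sufficiency.} By Lemma \ref{plane} we may assume that $V$ is infinite. Put $p_j(z)=|z|^{\rho+1/j}$ in the first case and $p_j=p/j$ in the second. The norms $\|\cdot\|_{p_j}$ make $\cA$ a Fr\'echet space containing $\cP$. For all $j$ and $C$ there is $j'$ with
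\begin{equation}\label{scale}
Cp_{j'}(Cr+C)\le p_j(r)+O(1).
\end{equation}
Hence multiplication and differentiation are continuous in $\cA$. Call a function $U$ admissible if $U\le p_j+O(1)$ for every $j$. Sums of admissible functions are admissible, and so are $\psi$ and $\ln(1+|f|^2)$ for $f\in\cA$. By \eqref{scale} and the mean value inequality,
\begin{equation}\label{embed}
\|b\|_{p_j}^2\le C_{j,U}\int_{\C^2}|b|^2e^{-U}\qquad(b\text{ entire},\ U\text{ admissible}).
\end{equation}

Let $J$ be the ideal of the functions of $\cA$ which vanish at all but finitely many points of $V$, and let $\overline J$ be its closure.

\begin{claim}\label{der}
If $f\in J$, then $\partial_1f$ and $\partial_2f$ belong to $\overline J$.
\end{claim}

We postpone the proof of the claim. By continuity, it implies that the closed ideal $\overline J$ is stable under differentiation. By hypothesis there are $f\in J$ and $\zeta\in\C^2$ with $f(\zeta)=1$. Taylor's formula at $z$ reads
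\[
1=\sum_{\alpha}\frac{(\zeta-z)^\alpha}{\alpha!}\,\partial^\alpha f(z).
\]
As a function of $z$, each term lies in $\overline J$. By Cauchy's inequalities on the polydisc of center $z$ and radius $2(|z|+|\zeta|+1)$, its modulus is at most $2^{-|\alpha|}\max\{|f(\xi)|:|\xi|\le C|z|+C\}$. In view of \eqref{scale}, the series converges in $\cA$. Thus $1\in\overline J$.

Take $\varphi_\nu\in J$ tending to $1$ in $\cA$, and set
\[
w(z)=\sup_\nu\ \max_{|\xi|\le|z|}\ln^+|\varphi_\nu(\xi)|+w_0(z).
\]
Here $w_0=\ln^2(1+|z|)$ in the first case, and $w_0=(p\ln(1+|z|))^{1/2}$ in the second. The function $w$ is radial. It is continuous because the $\varphi_\nu$ are locally equicontinuous, and admissible because they are bounded in $\cA$. By Remark \ref{conv}, $V$ is $w$-thin. Theorem \ref{thin} gives $F$ with $Z(F)=D$, and $F\in\cA^2$ since $4w$ is admissible.
\end{proof}

\begin{proof}[Proof of Claim \ref{der}]
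For $T\subset\C^2$, let $I(T)$ be the closed ideal of the functions of $\cA$ which vanish on $T$.

\smallskip
{\it Step 1: auxiliary functions.}
Take $f_0\in I(V)$, $f_0\not\equiv0$. On each irreducible component of $\{f_0=0\}$, choose a point which is not a common zero of $I(V)$. By Baire's theorem, some $g_0\in I(V)$ vanishes at none of these countably many points. Then $\Sigma=\{f_0=g_0=0\}$ is a discrete set containing $V$.

Given $a\in\Sigma$, let $\theta$ be smooth with compact support, equal to $1$ near $a$ and to $0$ near $\Sigma\setminus\{a\}$. Apply Theorem \ref{hor}(i) with $U=2\ln(|f_0|^2+|g_0|^2)$. Near a point $a'\in\Sigma$ we have $e^{-U}\ge C^{-1}|z-a'|^{-4}$, which is not integrable. So the entire function $e_a=\theta-u$ equals $1$ at $a$ and $0$ on the rest of $\Sigma$. It belongs to $\cA$ by \eqref{embed}. The function $(z_1-a_1)e_a$ then lies in $I(V)$ and has a nonzero differential at $a$.

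\smallskip
{\it Step 2: reduction to a smooth curve.}
Let $f\in I(T)$, where $T\subset V$ and $V\setminus T$ is finite. For a closed ball $K$, the elements of $I(T)$ which have no common zero with their differential in $K$ form an open subset of $I(T)$. This subset is dense, by Lemma \ref{sard} applied to the span of $f_0$, $g_0$ and the functions $(z_1-a_1)e_a$, $a\in\Sigma\cap K$. By Baire's theorem and the continuity of differentiation, it suffices to treat the case where $df\ne0$ on $X=\{f=0\}$.

A component of $X$ is contained in $\{f_0+\tau g_0=0\}$ for at most one $\tau\in\C$. We can therefore fix $g=f_0+\tau g_0$ whose zero set on $X$ is discrete. This zero set contains $T$.

\smallskip
{\it Step 3: approximation of the derivative.}
As $f$ has finite order, Jensen's formula shows that the area of $X\cap\{|z|\le r\}$ grows at most like a power of $r$. Hence $\omega=dz_2|_X$ satisfies $\int_X|\omega|^2e^{-N\psi}<\infty$ for some $N$. In the notation of Theorem \ref{OT}, $\omega=(\partial_1f)\kappa$.

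Given $\varepsilon>0$, take $\tilde\omega$ from Lemma \ref{curve}. Extend $b=(\tilde\omega-\omega)/\kappa$ by Theorem \ref{OT}, with $U=\ln(1+|g|^2)+(N+1)\psi$. The function $U+2\ln(1+|f|^2)$ is admissible and does not depend on $\varepsilon$. So \eqref{embed} shows that $\tilde b\in\cA$, and that $\tilde b\to0$ in $\cA$ as $\varepsilon\to0$. On $X$ we have
\[
\partial_1f+\tilde b=\tilde\omega/\kappa,
\]
which vanishes at all but finitely many points of $T$. Thus $\partial_1f+\tilde b\in J$, and $\partial_1f\in\overline J$. The form $\omega=-dz_1|_X$ gives the same conclusion for $\partial_2f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that the set is not $\C^2$, and discard the zero function from the family. The greatest common divisor of the divisors of the remaining functions has order at most $\rho$. By the theorem of Stoll and Lelong \cite{St,Le}, it is the divisor of an entire function $f$ of order at most $\rho$. Dividing the members of the family by $f$, we get entire functions of order at most $\rho$ whose common zero set $V$ is discrete. By Theorem \ref{two}, $V$ is the zero set of a pair $(f_1,f_2)$ of order at most $\rho$. The given set is $\{ff_1=ff_2=0\}$.
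\end{proof}

\end{document}
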